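# Plane bipartite graphs are area-universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every plane bipartite graph has a straight-line drawing in which the bounded faces have arbitrarily prescribed positive areas. This settles the area-universality conjecture for plane bipartite graphs and quadrangulations. More generally, one bounded face may have odd length, and area may be replaced by any absolutely continuous measure. The drawings are non-degenerate. The proof adapts an idea of Abrams and Kenyon: take the vertex positions to be harmonic, and reach the prescribed areas by varying the conductances.

## 1. Introduction

A *plane graph* is a finite simple graph embedded in the plane. A *drawing* of a plane graph G is its image under an orientation-preserving homeomorphism of the plane that takes every edge to a segment. A drawing therefore has no crossings, overlaps or coincident vertices, and its faces correspond to those of G. The *length* of a face is the number of edge sides incident with it.

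The graph G is *area-universal* if every assignment of positive numbers to its bounded faces is realized by the face areas of some drawing. A variant in the literature allows zero areas and degenerate drawings, meaning limits of drawings. We treat both versions.

### Previous results

Ringel [14] showed that the octahedron is not area-universal. Kleist [10] showed the same for the icosahedron and for every Eulerian triangulation other than the triangle. The known area-universal graphs include:

- plane cubic graphs, with degenerate drawings allowed (Thomassen [15]);
- subgraphs of stacked triangulations (Biedl and Ruiz Velázquez [2]);
- grids (Evans et al. [6]);
- certain triangulations with special vertex orders (Kleist [11]);
- plane graphs in which every edge has been subdivided (Kleist [10]).

The last result says that one bend per edge suffices to realize any areas. For bipartite graphs, Kleist [10] showed that it suffices to bend half of the edges. The following conjecture says that no bends are needed; see [7], [11, §1] and [5, §1.3].

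**Conjecture.** *Every plane bipartite graph, and in particular every plane quadrangulation, is area-universal.*

The strongest previous results known to me are due to Evans, Felsner, Kleist and Kobourov [7]. They proved the conjecture for several large classes of quadrangulations, and for all quadrangulations with at most 13 vertices.

### New results

Throughout, P is a closed non-degenerate triangle in the plane, and μ is a finite measure on P that is absolutely continuous with respect to area.

**Theorem 1.** *Let G be a plane graph with at most one bounded face of odd length. Let numbers A(F) > 0 be assigned to its bounded faces, with Σ A(F) < μ(P). Then G has a drawing inside P in which μ(F) = A(F) for every bounded face F.*

**Corollary 2.** *Every plane bipartite graph is area-universal. Every assignment of non-negative areas is realized by a limit of drawings.*

The theorem also applies to arbitrary plane graphs once bends are allowed. The bound of one bend per edge from [10] gives up to 3n − 6 bends for a graph with n vertices. We reduce this as follows.

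**Corollary 3.** *For every plane graph with n ≥ 3 vertices, every assignment of positive areas can be realized with at most n − 3 bends in total, and at most one on each edge.*

Call a connected plane graph a *near-quadrangulation* if its outer face and exactly one bounded face are bounded by 3-cycles, and all other faces are bounded by 4-cycles. The results above follow from the next theorem.

**Theorem 4.** *Let H be a near-quadrangulation. Let numbers A(F) > 0 be assigned to its bounded faces, with Σ A(F) = μ(P). Then H has a drawing with outer cycle ∂P in which μ(F) = A(F) for every bounded face F.*

### The method

A harmonic function on a planar network gives a tiling by rectangles whose areas are the edge energies. Abrams and Kenyon [1] prescribe these areas by studying the map from conductances to energies. The central step in their proof of surjectivity is that this map sends boundary to boundary.

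We apply the same principle to harmonic maps into the plane with directed conductances. We use one parameter for each inner vertex, arranged so that the two ends of its range make two adjacent faces nearly vanish. These pairs of faces form a spanning tree on the set of bounded faces. The tree structure allows a fixed-point theorem to replace the Jacobian computation of [1].

The harmonic drawings we use are the directed Tutte embeddings with which Haas et al. [9] construct pointed pseudo-triangulations. Prescribing measures rather than areas follows Felsner's treatment of floorplans [8].

Besides elementary plane topology and the theorems of Menger and Petersen, we use two classical results.

**Nash-Williams' theorem** [13]. If every non-empty set of k vertices of a finite multigraph spans at most 2(k − 1) edges, then its edges can be partitioned into two forests.

**Poincaré–Miranda theorem** (see [12]). Let g₁, …, gₘ be continuous real functions on a cube [a,b]ᵐ. Suppose that, for each i, gᵢ(t) ≤ 0 whenever tᵢ = a and gᵢ(t) ≥ 0 whenever tᵢ = b. Then the gᵢ have a common zero.

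## 2. A tree of faces

In Sections 2–4, H is a near-quadrangulation. Its outer vertices are s₁, s₂, s₃ in counterclockwise order. The remaining vertices are *inner*; they form a set I of size m. The bounded triangular face is R, and the other bounded faces are called *quadrilaterals*.

If there are q quadrilaterals, then H has 2q + 3 edges and q + 2 faces. Euler's formula gives q = m. Theorem 4 is trivial for m = 0, so we assume m ≥ 1.

**Lemma 5.**

(a) *A subgraph of H with w ≥ 2 vertices has at most 2w − 3 edges.*

(b) *Any k ≥ 1 quadrilaterals are incident with at least k + 3 vertices in total.*

*Proof.* Part (a) is clear for forests. Let K be a subgraph containing a cycle, with w vertices, e edges and f faces, of which τ have odd length.

The length of a face of K is congruent modulo 2 to the sum of the lengths of the faces of H inside it. Hence τ ≤ 2. The face lengths of K sum to 2e, so τ ∈ {0, 2}. Every face of K has length at least 3, so 2e ≥ 4f − τ. Combining this with Euler's inequality w − e + f ≥ 2 gives

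$$e\le 2w-4+\tau/2,\qquad w\ge f+2-\tau/2 .$$

The first inequality proves (a).

For (b), let K be the union of the boundaries of the k quadrilaterals. Each of them is a bounded face of K of even length. If τ = 0, counting the outer face gives f ≥ k + 1. If τ = 2, counting the odd faces gives f ≥ k + 2. In both cases the second inequality gives w ≥ k + 3. ∎

**Lemma 6.** *One can choose for each v ∈ I an edge $e_v$ incident with v, and name the two bounded faces beside it $F_v$ and $F'_v$, so that:*

(i) *the edges $e_v$ are distinct;*

(ii) *$v\mapsto F_v$ is a bijection from I to the set of quadrilaterals;*

(iii) *the pairs $\{F_v,F'_v\}$ are the edges of a spanning tree on the set of bounded faces.*

*Proof.* Delete the three outer edges and identify s₁, s₂, s₃ to a single vertex s. The resulting multigraph has m + 1 vertices and 2m edges.

By Lemma 5(a), a non-empty set of k vertices not containing s spans at most 2(k − 1) edges. A set of k vertices containing s comes from k + 2 vertices of H, so it spans at most 2(k + 2) − 3 − 3 = 2(k − 1) edges. By Nash-Williams' theorem, the edges split into two forests T and T′. Each forest has at most m edges, so both are spanning trees.

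Let $e_v$ be the first edge of the path in T from v to s. Then (i) holds. Let T\* be the multigraph whose nodes are the bounded faces of H, with one edge joining the two faces beside each edge of T.

We claim that T\* is connected. Let C be the set of faces in one component. Let ∂C be the set of edges of H that have a face of C on exactly one side. This set is non-empty and has even degree at every vertex, so it is an edge-disjoint union of cycles. It contains no edge of T, so it consists of outer edges and edges of T′.

The outer triangle is the only cycle made of such edges, because any other would give a non-empty closed trail in the tree T′. Thus ∂C is the outer triangle, and C contains the bounded face beside s₁s₂. This holds for every component, so there is only one.

Since T\* has m + 1 nodes and m edges, it is a tree. Root it at R. Of the two faces beside $e_v$, let $F_v$ be the child and $F'_v$ the parent. Then (ii) and (iii) hold. ∎

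Fix such a choice. Write the vertices of $F_v$ in cyclic order, clockwise or counterclockwise, as

$$v,\ a_v,\ b_v,\ c_v,\qquad\text{where } e_v=va_v .$$

The *corners* of $F_v$ are $a_v,b_v,c_v$. The corners of R are its three vertices.

Draw the diagonal $vb_v$ inside each $F_v$. This gives a plane multigraph H⁺ whose faces are all bounded by 3-cycles. Let Γ be the directed graph on V(H) with the arcs

$$v\to a_v,\qquad v\to b_v,\qquad v\to c_v\qquad (v\in I).$$

Each arc runs along the corresponding side or diagonal of $F_v$. The outer vertices have no outgoing arcs.

**Lemma 7.** *In Γ, every inner vertex has a directed path to an outer vertex. For every bounded face of H, there are three vertex-disjoint directed paths from its corners to {s₁, s₂, s₃}. Paths of length zero are allowed.*

*Proof.* Let U ⊆ I be non-empty. By Lemma 5(b), the faces $F_u$ with u ∈ U have at least |U| + 3 vertices in total. Each of these vertices lies in U or is an out-neighbour of a vertex of U. Therefore

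(∗) every non-empty U ⊆ I has at least three out-neighbours outside U.

If some inner vertex reached no outer vertex, the set of vertices reachable from it would violate (∗).

Suppose the three disjoint paths do not exist. By Menger's theorem, some set X of at most two vertices meets every directed path from a corner to an outer vertex. Let U be the set of vertices reachable from the corners by directed paths that avoid X. Then U is non-empty, U ⊆ I, and every out-neighbour of U outside U lies in X. This contradicts (∗). ∎

## 3. Harmonic drawings

Let P₁, P₂, P₃ be the vertices of P in counterclockwise order. Give the three arcs leaving each v ∈ I positive conductances $\alpha_v,\beta_v,\gamma_v$ with sum 1. Consider the following Dirichlet problem for p: V(H) → ℝ²:

$$p(s_r)=P_r\quad(r=1,2,3),\qquad p(v)=\alpha_v\,p(a_v)+\beta_v\,p(b_v)+\gamma_v\,p(c_v)\quad(v\in I).\tag{1}$$

Write [i,j,k] for the signed area of the triangle p(i)p(j)p(k). Equation (1) implies

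$$[v,a_v,b_v]=\gamma_v\,[a_v,b_v,c_v],\qquad [v,b_v,c_v]=\alpha_v\,[a_v,b_v,c_v].\tag{2}$$

**Proposition 8.** *System (1) has a unique solution p, which depends continuously on the conductances. Placing each vertex x at p(x) gives a drawing of H⁺, and hence of H, with outer cycle ∂P.*

This is essentially a special case of the stretching theorem of [9]. We include a direct proof. It uses the forest expansion behind the all-minors matrix-tree theorem [3], with signs fixed by planarity as in the theory of circular planar networks [4].

*Proof.*

**Step 1: a forest expansion.** Order V(H) with the inner vertices first and s₁, s₂, s₃ last. Let $\delta_x$ be the unit row vector of the vertex x, and put

$$\ell_v=\alpha_v(\delta_v-\delta_{a_v})+\beta_v(\delta_v-\delta_{b_v})+\gamma_v(\delta_v-\delta_{c_v})\qquad(v\in I).$$

For vertices i, j, k, let N(i,j,k) be the determinant whose rows are the $\ell_v$ in order, followed by $\delta_i,\delta_j,\delta_k$.

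A *choice* σ selects one arc v → σ(v) of Γ at each v ∈ I. Its weight w(σ) > 0 is the product of the conductances of the selected arcs. By multilinearity,

$$N(i,j,k)=\sum_\sigma w(\sigma)\,N_\sigma(i,j,k),$$

where $N_\sigma$ is the same determinant with each $\ell_v$ replaced by $\delta_v-\delta_{\sigma(v)}$.

If σ contains a directed cycle, the rows along that cycle sum to zero, so $N_\sigma=0$.

Otherwise call σ *acyclic*. Following σ from any vertex x then leads to an outer vertex ρ(x). The vector $\delta_x-\delta_{\rho(x)}$ is a sum of rows $\delta_v-\delta_{\sigma(v)}$, so

$$N_\sigma(i,j,k)=N_\sigma(\rho(i),\rho(j),\rho(k)).$$

Also $N_\sigma(s_1,s_2,s_3)=1$, since its matrix is the identity minus a nilpotent matrix. Hence

$$N(i,j,k)=\sum_{\sigma\text{ acyclic}}w(\sigma)\,\operatorname{sgn}\bigl(\rho(i),\rho(j),\rho(k)\bigr).\tag{3}$$

Here sgn is the sign of the triple as a permutation of (s₁, s₂, s₃), and is zero if two entries coincide.

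**Step 2: solving (1).** By Lemma 7, we can select at each inner vertex the first arc of a shortest directed path to {s₁, s₂, s₃}. This choice is acyclic, so (3) gives Z := N(s₁,s₂,s₃) > 0. The number Z is the determinant of system (1). Thus p exists, is unique, and is continuous in the conductances by Cramer's rule.

The rows $\ell_v$ and $\delta_{s_r}$ form a basis. For each vertex x we can therefore write

$$\delta_x=\sum_{v\in I}\lambda_v(x)\,\ell_v+\sum_{r=1}^3h_r(x)\,\delta_{s_r}.$$

Every $\ell_v$ annihilates the constant function and both coordinates of p. It follows that $\sum_r h_r(x)=1$ and $p(x)=\sum_r h_r(x)P_r$. So $h(x)=(h_1(x),h_2(x),h_3(x))$ is the vector of barycentric coordinates of p(x). Substituting into the definition of N gives

$$N(i,j,k)=Z\,\det\bigl(h(i),h(j),h(k)\bigr)=Z\,\frac{[i,j,k]}{\operatorname{area}(P)}.\tag{4}$$

**Step 3: all triangles are correctly oriented.** Let F be a bounded face of H with corners i, j, k in counterclockwise order. We show that [i,j,k] > 0.

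Consider an acyclic σ for which ρ(i), ρ(j), ρ(k) are distinct. The σ-paths from i, j, k are vertex-disjoint, since two such paths that meet have the same end.

These paths avoid the open face F. This is clear if F = R. If $F=F_v$, none of the paths visits v. Indeed, its next vertex would be one of i, j, k, so it would close a cycle or meet another of the three paths. In particular no path uses the diagonal of F.

Let Ω be the closed disc bounded by the outer cycle of H. Join a point o of F to i, j, k by three curves in F that meet only at o. Continue these curves along the three paths. We obtain three simple curves from o to ∂Ω that meet each other only at o and meet ∂Ω only at their ends. Their cyclic order at o equals the cyclic order of their ends on ∂Ω. Hence sgn(ρ(i),ρ(j),ρ(k)) = 1, and every term of (3) is non-negative.

To find a positive term, take the three disjoint paths of Lemma 7 and let σ follow them. At every other inner vertex, select the first arc of a shortest directed path to their union. This choice is acyclic and sends i, j, k to distinct outer vertices. By (3) and (4), [i,j,k] > 0.

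Together with (2), this shows that p takes every bounded face of H⁺ to a non-degenerate triangle with the same orientation.

**Step 4: the map is an embedding.** Extend p to a continuous map f: Ω → ℝ² that takes each edge of H⁺ homeomorphically onto its segment, and each closed bounded face homeomorphically onto its triangle. Then f maps ∂Ω homeomorphically onto ∂P, preserving orientation.

Call a point of the plane *generic* if it lies on none of the segments. The oriented boundaries of the triangles sum to ∂P. Comparing winding numbers and using Step 3, a generic point lies in exactly one triangle if it is in P, and in none otherwise. Hence f(Ω) = P, and each generic point of P has exactly one preimage.

The map f is open on the interior of Ω. This is clear inside a face. At an interior point of an edge, the two image triangles lie on opposite sides of their common segment. At an inner vertex, the image triangles form consecutive counterclockwise sectors that close up, so they cover a neighbourhood of the image point.

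In particular, f maps the interior of Ω into the interior of P. Suppose two interior points had the same image. Disjoint neighbourhoods of them would have images sharing a non-empty open set, and hence a generic point. That point would have two preimages, which is impossible.

Thus f is an orientation-preserving homeomorphism from Ω to P. By the Schoenflies theorem, it extends to a homeomorphism of the plane. ∎

## 4. Prescribing the measures of the faces

Let d be the diameter of P, and let 0 < ε < 1/3. For t in the cube $Q=[\varepsilon,\,1-2\varepsilon]^I$, use the conductances

$$\alpha_v=t_v,\qquad \beta_v=1-\varepsilon-t_v,\qquad \gamma_v=\varepsilon .$$

They are positive and sum to 1, so Proposition 8 gives a drawing for every t ∈ Q. Write F(t) for the face F in this drawing.

Geometrically, v stays close to the segment from $b_v$ to $a_v$, and moves from near $b_v$ to near $a_v$ as $t_v$ increases. The next lemma is the boundary-to-boundary property.

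**Lemma 9.** *For every v ∈ I and t ∈ Q:*

(a) *if $t_v=\varepsilon$, then $F_v(t)$ has area at most 2εd²;*

(b) *if $t_v=1-2\varepsilon$, then $F'_v(t)$ has area at most 2εd².*

*Proof.* A triangle in P with a side of length L has area at most Ld/2. In particular, every triangle in P has area at most d²/2. By Proposition 8 and (2), for every u ∈ I,

$$\operatorname{area}F_u(t)=\bigl|[u,a_u,b_u]\bigr|+\bigl|[u,b_u,c_u]\bigr|=(\varepsilon+t_u)\,\bigl|[a_u,b_u,c_u]\bigr|,\tag{5}$$

and

$$\bigl|[u,a_u,b_u]\bigr|=\varepsilon\,\bigl|[a_u,b_u,c_u]\bigr|\le \varepsilon d^2/2.\tag{6}$$

Part (a) follows from (5) with u = v.

For (b), we have $\beta_v=\gamma_v=\varepsilon$, so

$$p(v)-p(a_v)=\varepsilon\bigl(p(b_v)-p(a_v)\bigr)+\varepsilon\bigl(p(c_v)-p(a_v)\bigr).$$

The edge $e_v$ therefore has length at most 2εd. Every triangle in P that has $e_v$ as a side has area at most εd². This settles the case $F'_v=R$.

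Otherwise $F'_v=F_u$ for some u ≠ v. By Lemma 6(i), $e_v$ is not the side $e_u=ua_u$ of $F_u$. Two cases remain.

- If $e_v=a_ub_u$, then $|[a_u,b_u,c_u]|\le\varepsilon d^2$. Since $\varepsilon+t_u<1$, equation (5) bounds the area of $F_u(t)$ by εd².
- If $e_v$ is $b_uc_u$ or $c_uu$, then $|[u,b_u,c_u]|\le\varepsilon d^2$. By (5) and (6), the area of $F_u(t)$ is at most 3εd²/2. ∎

**Proof of Theorem 4.** Since μ is finite and absolutely continuous, we can choose ε ∈ (0, 1/3) so that every measurable E ⊆ P of area at most 2εd² satisfies

$$\mu(E)\le\min_F A(F).\tag{7}$$

For each bounded face F, define its *excess*

$$x_F(t)=\max\{\mu(F(t))-A(F),\,0\}.$$

This function is continuous on Q. Indeed, the vertex positions are continuous in t. So, as t′ → t, the indicator function of F(t′) converges to that of F(t) away from finitely many segments. These segments are μ-null, and dominated convergence applies.

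For v ∈ I put

$$g_v(t)=x_{F_v}(t)-x_{F'_v}(t).$$

If $t_v=\varepsilon$, then Lemma 9(a) and (7) give $x_{F_v}(t)=0$, so $g_v(t)\le0$. If $t_v=1-2\varepsilon$, then Lemma 9(b) and (7) give $x_{F'_v}(t)=0$, so $g_v(t)\ge0$. By the Poincaré–Miranda theorem, all the $g_v$ vanish at some t ∈ Q.

By Lemma 6(iii), all bounded faces have the same excess at this t. The faces tile P, so

$$\sum_F\mu(F(t))=\mu(P)=\sum_FA(F).\tag{8}$$

The common excess therefore cannot be positive, and so it is zero. This means that μ(F(t)) ≤ A(F) for every F. By (8), equality holds for every F. ∎

## 5. Proofs of Theorem 1 and the corollaries

**Lemma 10.** *Let G be a plane graph with at most one bounded face of odd length. Then G is a plane subgraph of a near-quadrangulation H that has at least one bounded face inside the outer face of G.*

*Proof.* Add isolated vertices if necessary, so that there are at least three vertices. Then add edges between different components until the graph is connected. Each such edge adds 2 to the length of one face and creates no new face, so the hypothesis is preserved.

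Every face is now bounded by a closed walk of length at least 3. The sum of the face lengths is even. Hence either all faces have even length, or exactly two have odd length and one of those is the outer face.

In each face, with boundary walk $w_1\cdots w_k$, draw a cycle $z_1\cdots z_k$ of new vertices close to the boundary, and add the edges $w_iz_i$. This creates k faces bounded by the 4-cycles $w_iw_{i+1}z_{i+1}z_i$, with indices modulo k, and one face bounded by the new cycle.

In this last face, add the chords $z_1z_j$ for all even j with 4 ≤ j ≤ k − 1. The resulting piece incident with $z_kz_1$ is a triangle if k is odd and a quadrilateral if k is even. All other pieces are quadrilaterals. In the outer face, route the chords so that the piece incident with $z_kz_1$ is the unbounded one.

The resulting graph is simple. If there were two odd faces, it is a near-quadrangulation. Otherwise all its faces are bounded by 4-cycles, and the outer one is $z_1z_{k-2}z_{k-1}z_k$. In that case add the edge $z_1z_{k-1}$ in the outer face. This edge is new, because k − 1 is odd and at least 3. It splits the outer face into a bounded and an unbounded triangular face.

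In both cases, the ring of quadrilaterals added in the outer face of G provides the required bounded face. ∎

**Proof of Theorem 1.** Take H from Lemma 10. For each bounded face F of G, divide A(F) equally among the faces of H inside F. Divide the positive remainder μ(P) − Σ A(F) equally among the bounded faces of H inside the outer face of G.

Apply Theorem 4, and then erase the added vertices and edges. They form a μ-null set, so each bounded face F of G has measure A(F). ∎

**Proof of Corollary 2.** Closed walks in a bipartite graph have even length, so all faces have even length. Apply Theorem 1 with μ equal to area and P a triangle of area greater than Σ A(F).

If zero areas are allowed, fix such a P and realize the areas A(F) + 1/k inside P for all large k. By compactness, the vertex positions converge along a subsequence. Face areas are polynomials in the vertex coordinates, by the shoelace formula. The limit therefore realizes A. ∎

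**Proof of Corollary 3.** Add edges to G to obtain a plane triangulation on the same n vertices. Its dual is a bridgeless cubic multigraph with 2n − 4 vertices, so it has a perfect matching by Petersen's theorem. This gives n − 2 edges of the triangulation such that every face is incident with exactly one of them.

Subdivide each of these edges once, except the one on the outer face. The result is a near-quadrangulation. It contains a subdivision G′ of G in which at most n − 3 edges are subdivided, each once. By the parity observation in the proof of Lemma 5, G′ has at most one bounded face of odd length.

Apply Theorem 1 to G′, with μ equal to area and P large, and regard the subdivision vertices as bends. ∎

**Remark.** Some restriction on odd faces is necessary in Theorem 1, as the octahedron shows. We do not claim that the restriction to one bounded odd face is optimal. In particular, the argument does not decide whether all triangle-free plane graphs are area-universal.
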